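\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{jacod}{Jacod's theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\hS}{\widehat S}
\newcommand{\hT}{\widehat T}
\newcommand{\uX}{\underline X}
\newcommand{\uY}{\underline Y}
\newcommand{\PHY}{\widehat{PHY}{}^n}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the central limit theorem for the pre-averaged
Hayashi-Yoshida estimator under endogenous sampling times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koike (2013) stated a stable central limit theorem for the pre-averaged
Hayashi-Yoshida estimator under noisy, nonsynchronous and endogenous sampling.
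We give a short proof by grouping the refresh times into blocks much shorter
than the pre-averaging window. It needs no H\"older-type conditions, no
predictability of the sampling times and no convergence rates for the expected
durations. The part of the theorem without endogenous noise is proved in full.
The part with endogenous noise is false as stated, as we show by example. We
prove it under a measurability condition which the original proof uses but
which does not follow from its hypotheses.

\medskip\noindent\textit{Keywords}: Market microstructure noise; Nonsynchronous
observations; Pre-averaging; Stable convergence; Time endogeneity.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be continuous It\^o semimartingales, each observed along its own
sequence of stopping times with spacings of order $b_n\to0$. When the
observations are exact, sums of products of returns estimate $[X,Y]$ with an
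error of order $b_n^{1/2}$; for nonsynchronous times the relevant sum is that of
Hayashi and Yoshida \cite{HY05}. The limit law of the error is sensitive to
\textit{endogeneity}, that is, to dependence of the times on the observed paths.
Already for the realized volatility, Fukasawa \cite{Fu10} and Li et al.\
\cite{LMRZZ} found that it involves the skewness and kurtosis of the returns.

When the observations are noisy, one may first average the returns over windows
of about $b_n^{-1/2}$ ticks \cite{PV09,JLMPV}. Christensen et al.\ \cite{CKP}
combined the two constructions into the \textit{pre-averaged Hayashi-Yoshida
estimator}, whose error is of order $b_n^{1/4}$. Central limit theorems were
obtained in \cite{CPV} for deterministic times and in \cite{K14}, for a version
based on refresh times, under strong predictability. Theorem 3.1 of Koike
\cite{K13} asserts that the limit in \cite{K14} persists for general endogenous
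times. Its part (a) concerns conditionally centered and independent noise. Its
part (b) adds \textit{endogenous noise}, made of increments of a semimartingale.

The proof in \cite{K13} takes eight lemmas and imports several more from
\cite{K14}. It handles durations one at a time, bounds the length of a window
through the longest duration, and makes up for the loss by H\"older-type
conditions on all coefficients. The drift terms and the brackets require
separate chains of approximations. The later papers \cite{K16,K17} treat another
estimator, omit the endogenous noise and retain regularity conditions of this
kind. We know of no other proof of the theorem.

Our proof has three lemmas. We group the refresh times into blocks that contain
many ticks but are much shorter than a window.
\begin{enumerate}
\item By Azuma's inequality \cite{Az}, all blocks simultaneously have almost the
lengths predicted by the expected durations (Lemma \ref{lln}). Individual
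durations play no role after this.
\item A pathwise summation by parts turns the estimation error into a single
stochastic integral whose integrand $H$ is constant on blocks (Lemma
\ref{reduce}). This also removes the nonsynchronicity.
\item Variables that are centered given the information of one window earlier
vanish when averaged against a c\`adl\`ag process (Lemma \ref{average}). Applied
to $H$, this gives both the negligibility of the drift and asymptotic
orthogonality. Applied to the fluctuation of $HH^*$, it gives the variance.
\end{enumerate}
Apart from textbook martingale theory, we quote only Jacod's general stable limit
theorem \cite{J97}.

Several ingredients are borrowed. The encoding of the noise as a martingale and
the deterministic kernel come from \cite{K14}, which builds on \cite{HY11}.
Freezing a coefficient one window earlier is done in \cite{K13}. Deducing stable
convergence from weak convergence of an integrand to zero goes back to Rootz\'en
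\cite{Ro}, and the density argument for martingales generated by the noise
follows \cite{JLMPV}. Blocks also appear in \cite{JLMPV,CPV}, but there they are
longer than a window and serve to separate dependent summands.

One qualification is necessary. We prove part (a) under weaker hypotheses than
those of \cite{K13}, but part (b) is false as printed. Its proof uses two
measurability properties of the tick that precedes a synchronized observation,
and neither follows from the hypotheses. We assume them as condition [C], prove
(b) with the stated variance, and show that neither can be dropped.

Section \ref{setting} describes the model and the estimator, Section \ref{main}
states the theorem, and Section \ref{examples} discusses [C] through examples.
The Appendix contains the proof.

\medskip\noindent\textbf{Notation}\medskip

The arrows $\to^p$ and $\to^{d_s}$ denote convergence in probability and stable
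convergence in law, and $\mathbb D(\mathbb R_+)$ is the Skorokhod space. We write
$V'$ for the density of an absolutely continuous process, $|I|$ for the length of
a set, $\|\cdot\|_r$ for the $L^r(P)$ norm and $^*$ for transposition.

\section{The setting}\label{setting}

\subsection{Model}

The model is that of \cite{K13}. A stochastic basis with $\sigma$-field
$\F^{(0)}$ and filtration $\mathbf F^{(0)}$ carries continuous semimartingales
$X,Y,\uX,\uY$. For each $n$ it also carries two strictly increasing sequences of
finite stopping times $(S^i)_{i\ge0}$ and $(T^j)_{j\ge0}$ that tend to infinity.
With $S^{-1}=T^{-1}=0$, the data are
\[
\mathsf X_{S^i}=X_{S^i}+b_n^{-1/2}(\uX_{S^i}-\uX_{S^{i-1}})+\epsilon^X_{S^i},\qquad
\mathsf Y_{T^j}=Y_{T^j}+b_n^{-1/2}(\uY_{T^j}-\uY_{T^{j-1}})+\epsilon^Y_{T^j}.
\]
Given $\F^{(0)}$, the values of $\epsilon=(\epsilon^X,\epsilon^Y)$ at distinct
times are independent, and $\epsilon_t$ has a centered law $Q_t$ with covariance
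matrix $\Psi_t$. Here a time may be deterministic or a sampling time, and $Q$ is
understood to be progressively measurable, as is needed for the sampled errors to
be well defined (cf.\ \cite[Section 2]{K16}). The $\sigma$-field $\F$ is
generated by $\F^{(0)}$ and these values. The filtration $\mathbf F=(\F_t)$ is
the smallest right-continuous one that contains $\mathbf F^{(0)}$ and reveals
$\epsilon_\tau$ at time $\tau$.

Let $\mathcal A$ be generated by $\F^{(0)}$ and finitely many values
$\epsilon_{t_1},\dots,\epsilon_{t_r}$. Given $\mathcal A$, the law of the errors
revealed by time $t$ depends only on $\F^{(0)}_t$ and on the $\epsilon_{t_i}$
with $t_i\le t$. Hence
\begin{equation}\label{immersion}
E[V|\F_t]\text{ is $\mathcal A$-measurable for every integrable
$\mathcal A$-measurable }V.
\end{equation}
For the same reason, with $r=0$, every $\mathbf F^{(0)}$-martingale is an
$\mathbf F$-martingale.

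\subsection{Construction of the estimator}

Put $\hS^0=S^0$, $\hT^0=T^0$ and define the refresh times $R^p$ of \cite{BNHLS}
recursively by
\[
R^p=\hS^p\vee\hT^p,\qquad \hS^{p+1}=\min\{S^i:S^i>R^p\},\qquad
\hT^{p+1}=\min\{T^j:T^j>R^p\}.
\]
These are stopping times, and for $p\ge1$
\begin{equation}\label{interlace}
\hS^p,\ \hT^p\in\Gamma^p:=(R^{p-1},R^p].
\end{equation}
Take integers $k_n$ with $k_n\sqrt{b_n}\to\theta\in(0,\infty)$. Let $g$ be
continuous, zero outside $(0,1)$ and piecewise $C^1$ with piecewise Lipschitz
derivative, and suppose that $\psi:=\int g\ne0$. Set
\[
\overline{\mathsf X}^i=\sum_{p=1}^{k_n-1}g(p/k_n)
(\mathsf X_{\hS^{i+p}}-\mathsf X_{\hS^{i+p-1}}),
\]
and define $\overline{\mathsf Y}^j$ likewise. The estimator is
\[
\PHY_t=\frac1{(\psi k_n)^2}\sum_{i,j\ge0:\ \hS^{i+k_n}\vee\hT^{j+k_n}\le t}
\overline{\mathsf X}^i\,\overline{\mathsf Y}^j\,
1_{\{[\hS^i,\hS^{i+k_n})\cap[\hT^j,\hT^{j+k_n})\ne\emptyset\}}.
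\]

\section{Main results}\label{main}

\subsection{Conditions}

For $p\ge1$ let $\check S^p$ be the last $S^i$ before $\hS^p$, and put
$\check I^p=(\check S^p,\hS^p]$. Define $\check T^p$ and $\check J^p$ likewise.
Let $\mathfrak I$ and $\mathfrak J$ be the indicators of $\bigcup_p\check I^p$ and
$\bigcup_p\check J^p$. Since $\check S^p\ge\hS^{p-1}$ and
$\check T^p\ge\hT^{p-1}$, \eqref{interlace} gives
\begin{equation}\label{star}
\check I^p*\check J^p:=(\check I^p\cap\check J^p)\cup(\check I^{p+1}\cap\check J^p)
\cup(\check I^p\cap\check J^{p+1})=\{s\in\Gamma^p:\mathfrak I_s\mathfrak J_s=1\}.
\end{equation}
Let $\mathbf H^n=(\mathcal H^n_t)$ be a filtration of $\F^{(0)}$ for which all
$\hS^p$ and $\hT^p$ are stopping times. Consider the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{row}&x_p&\mathcal K_p&f\\\hline
1&|\Gamma^p|/b_n&\mathcal H^n_{R^{p-1}}&G\\
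2&1_{\{\hS^p=\hT^p\}}&\mathcal H^n_{R^{p-1}}&\chi\\
3&|\check I^p|/b_n&\mathcal H^n_{\hS^{p-1}}&F^1\\
4&|\check J^p|/b_n&\mathcal H^n_{\hT^{p-1}}&F^2\\
5&|\check I^p*\check J^p|/b_n&\mathcal H^n_{R^{p-1}}&F^{1*2}
\end{array}
\]
We call a row \textit{regular} if there are a c\`adl\`ag
$\mathbf F^{(0)}$-adapted process $f$, named in the last column, a number
$\rho>1$ and random sets $\mathcal N_n$ with $\#\mathcal N_n=O_p(1)$ such that
for every $T>0$
\begin{equation}\label{regular}
\max_{p:\,R^{p-1}\le T}E[x_p^\rho|\mathcal K_p]=O_p(1),\qquad
\max_{p\notin\mathcal N_n:\,R^{p-1}\le T}
\bigl|E[x_p|\mathcal K_p]-f_{R^{p-1}}\bigr|\to^p0.
\end{equation}

\begin{itemize}
\item[{[A1]}] (i) Rows 1 and 2 are regular, and $G$ and $G_-$ are positive.
(ii) Rows 3--5 are regular.
\item[{[A2]}] For some $\xi'\in(\frac56,1)$ and every $t$,
\[
r_n(t):=\sup_{i\ge0}(S^i\wedge t-S^{i-1}\wedge t)\vee
\sup_{j\ge0}(T^j\wedge t-T^{j-1}\wedge t)=o_p(b_n^{\xi'}).
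\]
\item[{[A3]}] The finite variation parts of $X,Y,\uX,\uY$ and all quadratic
covariations of these processes are absolutely continuous with c\`adl\`ag
densities.
\item[{[A4]}] The process $\int|z|^8Q_t(\mathrm dz)$ is locally bounded, and
$\Psi$ is c\`adl\`ag.
\end{itemize}

\begin{rmk}\label{compare}
These conditions are weaker than [H1]--[H6] of \cite{K13}. Condition
[H1](i)--(iii) there is [A1](i) with $\rho>1/\xi'$ and with a polynomial rate in
the second part of \eqref{regular}. In the same way [H1] implies [A1], the moment
bound for row 5 following from that for row 1 by \eqref{star}. Condition [H4] is
[A2]. Conditions [H3], [H5] and [H6] are [A3] and [A4] together with mean-square
H\"older estimates between stopping times. Condition [H2], which requires
predictable sampling times and similar estimates for the processes in the table,
is not needed.
\end{rmk}

The last condition concerns only the endogenous noise.
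\begin{itemize}
\item[{[C]}] For all $n$ and $p\ge1$:
(i) $\check S^p$ and $\check T^p$ are $\mathbf F^{(0)}$-stopping times;
(ii) $\check S^p$ is $\mathcal H^n_{\hS^p}$-measurable and $\check T^p$ is
$\mathcal H^n_{\hT^p}$-measurable.
\end{itemize}

\begin{rmk}\label{gap}
Both properties are used in \cite{K13}, where they are claimed to hold
automatically. Lemma A.1 there states that
$\{\check S^p\le t<\hS^p\}\in\F^{(0)}_t$ for all $t$, which is equivalent to (i)
because $\hS^p$ is a stopping time. Its proof relies on the events
$\{t<\hS^p\le S^i\}$, which need not be known at time $t$. Property (ii) is
invoked in the proofs of Lemmas A.7(c) and A.8(b) there.
\end{rmk}

For bounded functions $\alpha,\beta$ vanishing outside $[0,1]$, put
\[
\psi_{\alpha,\beta}(x)=\iint\alpha(u)\beta(v)1_{\{|v-u-x|\le1\}}\dd u\dd v,
\]
and let $\kappa=\int\psi_{g,g}^2$, $\overline\kappa=\int\psi_{g,g'}^2$ and
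$\widetilde\kappa=\int\psi_{g',g'}^2$.

\subsection{Results}

Write $\overline\Psi^{11}=\Psi^{11}+[\uX]'F^1$,
$\overline\Psi^{22}=\Psi^{22}+[\uY]'F^2$ and
$\overline\Psi^{12}=\Psi^{12}\chi+[\uX,\uY]'F^{1*2}$, and define $w\ge0$ by
\begin{align}
\psi^4w^2={}&\theta\kappa\{[X]'[Y]'+([X,Y]')^2\}G
+\theta^{-3}\widetilde\kappa\{\overline\Psi^{11}\overline\Psi^{22}
+(\overline\Psi^{12})^2\}G^{-1}\nonumber\\
&+\theta^{-1}\overline\kappa\bigl\{[X]'\overline\Psi^{22}+[Y]'\overline\Psi^{11}
+2[X,Y]'\overline\Psi^{12}-([\uX,Y]'F^1-[X,\uY]'F^2)^2G^{-1}\bigr\}.\label{avar}
\end{align}
If $\uX=\uY=0$, the terms containing $F^1,F^2,F^{1*2}$ are absent.

\begin{theorem}\label{mainthm}
Assume either
\begin{itemize}
\item[\upshape(a)] {\upshape[A1](i)}, {\upshape[A2]--[A4]} and $\uX=\uY=0$, or
\item[\upshape(b)] {\upshape[A1]--[A4]} and {\upshape[C]}.
\end{itemize}
Then, with $\widetilde W$ a standard Wiener process independent of $\F$ on an
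extension of the space,
\begin{equation}\label{clt}
b_n^{-1/4}\bigl(\PHY-[X,Y]\bigr)\to^{d_s}\int_0^\cdot w_s\dd\widetilde W_s
\qquad\text{in }\mathbb D(\mathbb R_+).
\end{equation}
\end{theorem}

By Remark \ref{compare}, this contains Theorem 3.1(a) of \cite{K13}, and it
contains Theorem 3.1(b) of \cite{K13} whenever [C] holds.

\section{Examples}\label{examples}

\subsection{Schemes satisfying [C]}

For synchronous sampling, however endogenous, $\check S^p=\check T^p=R^{p-1}$ and
[C] holds. Condition [C](i) also holds if both schemes are obtained from one
strictly increasing sequence of stopping times by $\F^{(0)}_0$-measurable
thinning, as in the Lo-MacKinlay model of \cite{K13}. Condition [C](ii) holds as
soon as all $S^i$ and $T^j$ are $\mathbf H^n$-stopping times.

\subsection{Counterexamples}

\begin{prop}
Conditions {\upshape[H1]--[H6]} of \cite{K13} do not imply \eqref{clt}, even when
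one of the two parts of {\upshape[C]} is added to them.
\end{prop}

\begin{proof}
Let $(X,Y,W)$ be a three-dimensional standard Wiener process with filtration
$\mathbf H^n$. Take $\uX=W$, $\uY=0$, $\epsilon^X=0$ and $\epsilon^Y$ standard
normal, and write $b=b_n$. Sample $Y$ at the times $(3p+3)b$ and $X$ at the times
$(3p+1)b$, $p\ge0$. For $p\ge1$, sample $X$ also at $(3p-1)b$ on an event $A_p$.
Then $\hS^p=(3p+1)b$ and $\hT^p=R^p=(3p+3)b$, while $\check S^p$ equals $(3p-1)b$
on $A_p$ and $(3p-2)b$ otherwise.

In both choices below $P(A_p|\mathcal H^n_{\hS^{p-1}})=\frac12$. The conditional
means in the table are therefore the constants $G=F^2=3$, $\chi=0$ and
$F^1=F^{1*2}=\frac52$. All durations are at most $3b$ and all coefficients are
constant. Every stopping time is predictable, since $\mathbf F^{(0)}$ will be the
Wiener filtration up to an independent initial enlargement. So [H1]--[H6] hold.
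Formula \eqref{avar} gives $w^2=V(\frac52)$, where
\[
V(v)=\psi^{-4}\{3\theta\kappa+\tfrac13\theta^{-3}\widetilde\kappa v
+\theta^{-1}\overline\kappa(1+v)\}.
\]
This function is strictly increasing, because $\psi_{g,g'}$ is the derivative of
the nonzero, compactly supported function $\psi_{g,g}$.

The estimator uses the errors $U_p=b^{-1/2}(W_{\hS^p}-W_{\check S^p})$, $p\ge1$,
and an initial error $U_0$. Suppose that the $U_p$, $p\ge1$, are i.i.d.\ with
variance $v$ and finite eighth moment, and independent of $X,Y,\epsilon$. The
error $U_0$ enters only through $\overline{\mathsf X}^0$, with a coefficient
$O(1/k_n)$, so replacing it by an independent copy of $U_1$ changes the estimator
by $O_p(k_n^{-2})$. Subtracting $EU_1$ from all errors changes nothing. We have
then arrived at a model of type (a), with sampling times $\hS^p,\hT^p$ and
$\Psi^{11}=v$. By Theorem \ref{mainthm}(a), the left side of \eqref{clt} at time
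$1$ converges in law to $N(0,V(v))$.

First take $A_p=\{W_{(3p-1)b}>W_{(3p-2)b}\}$ and $\mathbf F^{(0)}=\mathbf H^n$,
so that [C](ii) holds. The $U_p$ depend on increments of $W$ over disjoint
intervals and are distributed as $(\zeta\wedge0)+\sqrt2\,\zeta'$, with
$\zeta,\zeta'$ independent standard normal. Thus $v=\frac52-\frac1{2\pi}$, and
\eqref{clt} fails.

Next take $A_p=A$ for all $p$, where $A$ has probability $\frac12$, is
independent of $(X,Y,W)$ and is added to $\F^{(0)}_0$. Now [C](i) holds. Given
$A$ we have $v=2$, and given its complement $v=3$. The limit is a mixture of two
different normal laws, so \eqref{clt} fails again.
\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Theorem \ref{mainthm}}

We write $b,k$ for $b_n,k_n$ and mostly suppress $n$. Constants $C$ do not depend
on $n$ or on the indices of summation. In case (a) we ignore rows 3--5 and set
$\mathfrak I=\mathfrak J=0$ and $F^1=F^2=F^{1*2}=0$, so [C] is never used. We
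quote the following special case of the results in \cite[Section 2]{J97}; see
also \cite[Section IX.7]{JS}.

\begin{jacod}
Let $L^n$ be square-integrable $\mathbf F$-martingales starting at $0$, and let
$v$ be a bounded c\`adl\`ag adapted process. Suppose that for every $t$ and every
bounded $\mathbf F$-martingale $N$
\[
\langle L^n\rangle_t\to^p\int_0^tv_s^2\dd s,\qquad
\langle L^n,N\rangle_t\to^p0,\qquad
E\sum_{s\le t}|L^n_s-L^n_{s-}|^4\to0.
\]
Then $L^n\to^{d_s}\int_0^\cdot v_s\dd\widetilde W_s$ in $\mathbb D(\mathbb R_+)$.
\end{jacod}

\subsection{Blocks}

Since $\xi'>\frac56$, we can fix $\gamma$ with $2(1-\xi')<\gamma<\frac13$. Put
\[
\ell=\lceil b^{-\gamma}\rceil,\qquad\delta=\ell b,\qquad m=\lceil2k/\ell\rceil+2,
\]
so that $b^{\xi'}=o(\delta)$, $\ell=o(k)$ and $m\delta=O(b^{1/2})$. Let
$\tau_j=R^{j\ell}$ for $j\ge1$ and $\tau_j=0$ for $j\le0$. The $j$th
\textit{block} is $B_j=(\tau_{j-1},\tau_j]$, and
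$\Delta_jV=V_{\tau_j}-V_{\tau_{j-1}}$.

\begin{lem}\label{lln}
For each row of the table and each $T>0$,
\[
\max_{j\ge1:\,\tau_{j-1}\le T}\biggl|\frac1\ell\sum_{p=(j-1)\ell+1}^{j\ell}
(x_p-f_{R^{p-1}})\biggr|\to^p0.
\]
\end{lem}

\begin{proof}
At first restrict the maximum to $j\le1/b$, and put $\lambda=b^{\xi'-1}$. With
probability tending to one, $r_n(T+2)\le b^{\xi'}$. Then $R^0$, $|\Gamma^p|$,
$|\check I^p|$ and $|\check J^p|$ are at most $b^{\xi'}$ as long as
$R^{p-1}\le T+1$. Since $\ell b^{\xi'}\to0$, the blocks in question end before
$T+1$, and in them $x_p$ equals $y_p:=x_p\wedge\lambda$.

The variable $y_p$ is $\mathcal K_{p+2}$-measurable; in rows 3--5 this follows
from [C](ii). So the variables $y_p-E[y_p|\mathcal K_p]$ with even $p$, and those
with odd $p$, are martingale differences bounded by $\lambda$. By Azuma's
inequality, the probability that their sum over some block $j\le1/b$ exceeds
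$2\varepsilon\ell$ in absolute value is at most
$4b^{-1}\exp\{-\varepsilon^2\ell/(2\lambda^2)\}$. This tends to $0$ because
$\gamma>2(1-\xi')$.

Next, $0\le E[x_p-y_p|\mathcal K_p]\le\lambda^{1-\rho}E[x_p^\rho|\mathcal K_p]$.
By \eqref{regular}, $E[y_p|\mathcal K_p]-f_{R^{p-1}}$ is therefore uniformly
$o_p(1)$ for $p\notin\mathcal N_n$. The indices in $\mathcal N_n$ contribute
$O_p(\lambda/\ell)$ to the average. This proves the restricted claim.

By row 1, the blocks just considered have length at least
$\delta(\inf_{s\le T+1}G_s-o_p(1))$. Hence there are only
$O_p(1/\delta)=o_p(1/b)$ of them, and the restriction is void with probability
tending to one.
\end{proof}

It suffices to prove \eqref{clt} along a subsequence of any given subsequence. We
may thus assume that the convergences in Lemma \ref{lln} and [A2] hold almost
surely for all $T$. By \eqref{interlace} and \eqref{star}, the integrals of
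$1,\mathfrak I,\mathfrak J,\mathfrak I\mathfrak J$ over $B_j$ equal the block
sums of $bx_p$ in rows 1, 3, 4, 5, up to $O(b^{\xi'})=o(\delta)$. So the
following holds almost surely. On bounded time intervals $|B_j|=O(\delta)$
uniformly, and $m$ consecutive blocks have total length $o(1)$. If $s$ is a
continuity point of the processes in the table and $\tau_{j_n}\to s$, then
\begin{equation}\label{local}
\frac1\delta\int_{B_{j_n}}(1,\mathfrak I_u,\mathfrak J_u,\mathfrak I_u\mathfrak J_u)\dd u
\to(G_s,F^1_s,F^2_s,F^{1*2}_s),\qquad
\frac1\ell\#\{p\ge1:\hS^p=\hT^p\in B_{j_n}\}\to\chi_s.
\end{equation}

We now localize. Fix a constant $K$ and an $\mathbf F^{(0)}$-stopping time
$\sigma\le K$ such that $1/G$, the processes in the table, the densities in [A3]
and $\int|z|^8Q_t(\mathrm dz)$ are bounded by $K$ on $[0,\sigma)$. For given $T$
we can make $P(\sigma\le T)$ as small as we wish. From now on constants may
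depend on $K$. Put $J=\lfloor2K^2/\delta\rfloor+1$. Let $\sigma_n$ be the minimum
of $\sigma$, $\tau_J$ and the first time at which a block has lasted $2K\delta$
without ending. By Lemma \ref{lln}, almost surely for large $n$,
\[
\delta/(2K)\le|B_j|\le2K\delta\qquad\text{whenever }j\ge1\text{ and }\tau_j\le\sigma.
\]
Hence $\tau_J>\sigma$ for large $n$, and $\sigma_n\to\sigma$ almost surely.

For random variables $z_j=z^n_j$, $1\le j\le J$, write $z_j\rightsquigarrow f$ if
$|z_j|\le C$ and, almost surely, for almost every $s\in(0,\sigma)$ we have
$z_{j_n}\to f_s$ whenever $\tau_{j_n}\to s$. Then
\begin{equation}\label{riemann}
z_j\rightsquigarrow f\quad\Longrightarrow\quad
\delta\sum_{j:\,\tau_j\le\sigma}z_j\to\int_0^\sigma\frac{f_s}{G_s}\dd s
\quad\text{almost surely.}
\end{equation}
Indeed, the left side is the integral of a step function equal to
$z_j\delta/|B_j|$ on $B_j$, and bounded convergence applies by \eqref{local}.

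\subsection{Reduction to one stochastic integral}

Define a four-dimensional semimartingale $Z$ by
\[
Z^1_t=X_{t\wedge\sigma_n}-X_0,\qquad
Z^2_t=-\frac1{k\sqrt b}\int_0^{t\wedge\sigma_n}\mathfrak I_s\dd\uX_s
-\frac1k\sum_{p\ge1}\epsilon^X_{\hS^p}1_{\{\hS^p\le t,\ \hS^p<\sigma_n\}},
\]
with $Z^3,Z^4$ built in the same way from $Y,\uY,\mathfrak J,\epsilon^Y,\hT^p$.
The integrands are predictable by [C](i). Write $Z=A+M$ and $M=M^c+\mathcal E$,
where $A$ is the drift, $M^c$ is the continuous martingale part and $\mathcal E$
contains the terms in $\epsilon$. The process $\mathcal E$ is a martingale even
for the filtration $(\F^{(0)}\vee\F_t)$. Let $\Lambda$ be $\langle M^c\rangle$
plus the running sum of the $\F^{(0)}$-conditional covariance matrices of the
jumps of $\mathcal E$. Then $MM^*-\Lambda$ is a martingale.

Each block contains $\ell$ of the times $\hS^p$ and $\ell$ of the times $\hT^p$,
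$p\ge1$, and $\hS^p=\hT^q$ forces $p=q$. So \eqref{local} and $k^2b\to\theta^2$
give
\begin{equation}\label{Sigma}
\frac{\Delta_j\Lambda}\delta\rightsquigarrow\Sigma=
\begin{pmatrix}\Sigma_X&\Sigma_{XY}\\\Sigma_{XY}^*&\Sigma_Y\end{pmatrix},\qquad
\Sigma_{XY}=\begin{pmatrix}[X,Y]'G&-\theta^{-1}[X,\uY]'F^2\\
-\theta^{-1}[\uX,Y]'F^1&\theta^{-2}\overline\Psi^{12}\end{pmatrix}.
\end{equation}
Here $\Sigma_X$ is symmetric, with diagonal $([X]'G,\theta^{-2}\overline\Psi^{11})$
and off-diagonal entry $-\theta^{-1}[X,\uX]'F^1$, and $\Sigma_Y$ is analogous.

Over $r\le J$ consecutive blocks, the variation of $A$ and the increment of
$\langle M^c\rangle$ are at most $Cr\delta$. Also $\mathcal E$ has at most
$2r\ell$ jumps there, each with $L^8$ norm at most $C/k$. The
Burkholder-Davis-Gundy inequality bounds the $L^8$ norm of the oscillation of $M$
or $Z$ over these blocks by $C(r\delta)^{1/2}$. Let $\omega_r$ be the largest
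oscillation of $Z$ over any $r$ consecutive blocks, endpoints included. Dividing
the first $J$ blocks into groups of $r$ gives
$E\omega_r^8\le C(J/r)(r\delta)^4\le C(r\delta)^3$. As $\gamma<\frac13$,
\begin{equation}\label{osc}
\omega_1=O_p(\delta^{3/8})=o_p(b^{1/4}),\qquad\omega_m=O_p(b^{3/16}).
\end{equation}

Put $\Phi=\psi_{g,g}$. Differentiating under the integral sign, with the shift by
$x$ placed on either factor, we find
\[
\Theta:=\begin{pmatrix}\psi_{g,g}&\psi_{g,g'}\\\psi_{g',g}&\psi_{g',g'}\end{pmatrix}
=\begin{pmatrix}\Phi&\Phi'\\-\Phi'&-\Phi''\end{pmatrix}.
\qquad\text{Set}\quad
h=\psi^{-2}\begin{pmatrix}0&\Theta\\\Theta&0\end{pmatrix}.
\]
The function $h$ is Lipschitz, vanishes outside $(-2,2)$ and satisfies
$h(-x)=h(x)^*$. Since $\psi_{\alpha,\beta}(0)=\int\alpha\int\beta$, the only
nonzero entries of $h(0)$ are $h^{13}(0)=h^{31}(0)=1$. With $h_r=h(r\ell/k)$,
define
\[
H_j=b^{-1/4}\sum_{j-m<i<j}h_{j-i}^*\Delta_iM,\qquad
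H(s)=H_j\ \ (s\in B_j),\qquad L_t=\int_0^tH(s)^*\dd M_s.
\]
The process $H$ is predictable. Burkholder's inequality and $m\delta=O(b^{1/2})$
give
\begin{equation}\label{Hbounds}
E[H_j|\F_{\tau_{j-m}}]=0,\qquad\|H_j\|_8\le C,\qquad
E\int_0^{\sigma_n}|H(s)|^2\dd s+\sup_tEL_t^2\le C.
\end{equation}

\begin{lem}\label{reduce}
For each $T>0$,
\[
1_{\{\sigma_n>T\}}\sup_{t\le T}\Bigl|b^{-1/4}\bigl(\PHY_t-[X,Y]_t\bigr)
-\int_0^tH(s)^*\dd Z_s\Bigr|\to^p0.
\]
\end{lem}

\begin{proof}
We work on $\{\sigma_n>T\}$ with $t\le T$, and set $\hS^p=\hT^p=0$ for $p<0$. For
$a=1,2$ put $Z^a(p)_t=Z^a_{\hS^p\wedge t}-Z^a_{\hS^{p-1}\wedge t}$, and let
$\nu^a(s)$ be the index $p$ with $\hS^{p-1}<s\le\hS^p$. For $a=3,4$ use $\hT$
instead. We shall use summation by parts in the form
\begin{equation}\label{abel}
\Bigl|\sum_p\beta_p(v_p-v_{p-1})\Bigr|\le
\sum_p|\beta_{p+1}-\beta_p|\cdot\max_{p_1-1\le p,p'\le p_2}|v_p-v_{p'}|,
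\end{equation}
valid when $\beta$ vanishes outside $[p_1,p_2]$.

\smallskip\noindent\textit{Step 1: edge terms.} Let
$\alpha^1_p=\alpha^3_p=g(p/k)$ and
$\alpha^2_p=\alpha^4_p=k\{g((p+1)/k)-g(p/k)\}$. These sequences vanish outside
$[0,k-1]$ and have total variation at most $C$. For $i,j\in\mathbb Z$ put
\[
\bar X^i_t=\sum_{a=1,2}\sum_p\alpha^a_{p-i}Z^a(p)_t,\qquad
\bar Y^j_t=\sum_{a=3,4}\sum_p\alpha^a_{p-j}Z^a(p)_t,\qquad
\mathcal P_t=\frac1{(\psi k)^2}\sum_{|i-j|<k}\bar X^i_t\bar Y^j_t.
\]
By \eqref{abel}, $|\bar X^i_t|\le C\omega_m$. Let
$U_p=\mathsf X_{\hS^p}-X_{\hS^p}$. For $p\ge1$ and $\hS^p\le t$ we have
$Z^2(p)_t=-U_p/k$. Summing the errors in $\overline{\mathsf X}^i$ by parts, we
get $\overline{\mathsf X}^i=\bar X^i_t$ when $i\ge1$ and $\hS^{i+k}\le t$. For
$i=0$ the two differ by $O(|U_0|/k)$, which is $O_p(b^{\xi'/2})$ because
$S^0=o_p(b^{\xi'})$. The same holds for $Y$. Thus, by \eqref{osc}, all products
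occurring in $\PHY_t$ or $\mathcal P_t$ are uniformly $O_p(b^{3/8})$.

By \eqref{interlace}, the indicator in $\PHY_t$ is $1$ for $|i-j|<k$ and $0$ for
$|i-j|>k$. Let $q$ be the first index with $R^q>t$, so that $q\le J\ell\le Ck^2$.
Nonzero terms of either sum have $|i-j|\le k$ and $-k<i,j\le q+1$. The terms
agree when $|i-j|<k$ and $1\le i,j<q-k$. Only $O(k^2)$ pairs remain, so
$\sup_{t\le T}|\PHY_t-\mathcal P_t|=O_p(b^{3/8})=o_p(b^{1/4})$.

\smallskip\noindent\textit{Step 2: the product formula.} If exactly one of $a,c$
lies in $\{1,2\}$, put
\[
\eta^{ac}(r)=(\psi k)^{-2}\sum_{u,v:\,|v-u-r|<k}\alpha^a_u\alpha^c_v,\qquad
r\in\mathbb Z,
\]
and otherwise put $\eta^{ac}=0$. The step function
$x\mapsto\alpha^a_{\lfloor kx\rfloor}$ is within $O(1/k)$ of $g$ or $g'$ in
$L^1$. Hence
\begin{equation}\label{kernel}
\eta(r)=h(r/k)+O(1/k)\ \text{ uniformly in }r,\qquad
\eta(r)=0\ \text{ for }|r|\ge2k.
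\end{equation}
In particular $\eta$ has total variation at most $C$. We have
$\eta^{ac}(r)=\eta^{ca}(-r)$ and
$\mathcal P_t=\frac12\sum_{a,c,p,p'}\eta^{ac}(p'-p)Z^a(p)_tZ^c(p')_t$. It\^o's
product formula yields
\[
\mathcal P_t=\int_0^t\widetilde H(s)^*\dd Z_s+\frac12\sum_{a,c}\int_0^t
\eta^{ac}(\nu^c(s)-\nu^a(s))\dd[Z^a,Z^c]_s,
\]
where $\widetilde H^c(s)=\sum_{a,p}\eta^{ac}(\nu^c(s)-p)Z^a(p)_{s-}$. Now
$|\nu^c-\nu^a|\le1$ by \eqref{interlace}, and $E[Z^a]_K\le C$. By \eqref{kernel}
and the value of $h(0)$, the second term is $[X,Y]_t+O_p(1/k)$ uniformly in $t$.

\smallskip\noindent\textit{Step 3: passage to blocks.} Let $s\in B_j$. In
$\widetilde H(s)$, replace $Z$ by the step process equal to $Z_{\tau_i}$ on
$[\tau_i,\tau_{i+1})$. By \eqref{abel} this costs at most $C\omega_1$, and the
$c$th coordinate becomes
\[
\sum_a\sum_{1\le i<j}\eta^{ac}(\nu^c(s)-\nu^a(\tau_i))\,\Delta_iZ^a.
\]
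The argument of $\eta^{ac}$ is within $\ell+1$ of $(j-i)\ell$. So the coefficient
is $h^{ac}_{j-i}+O(\ell/k)$, and it vanishes for $j-i\ge m$. Replacing it by
$h^{ac}_{j-i}$ costs $Cm(\ell/k)\omega_1\le C\omega_1$. Replacing $\Delta_iZ$ by
$\Delta_iM$ then costs $Cm\delta$. Thus the predictable process
$e=b^{-1/4}\widetilde H-H$ satisfies
\[
\sup_s|e(s)|\le Cb^{-1/4}(\omega_1+m\delta)\to^p0.
\]
With probability tending to one, $e=e1_{\{|e|\le\varepsilon\}}$. By Doob's
inequality, the supremum of the integral of the latter process against $Z$ has
$L^2$ norm at most $C\varepsilon$. Hence $\sup_t|\int_0^te^*\dd Z|\to^p0$.
\end{proof}

\subsection{Averaging}

\begin{lem}\label{average}
For $1\le j\le J$ let $D_j$ be $\F_{\tau_j}$-measurable, with $ED_j^2\le C$ and
$E[D_j|\F_{\tau_{j-m}}]=0$. Let $z_j\rightsquigarrow f$, where $f$ is c\`adl\`ag,
adapted and bounded on $[0,\sigma)$, and suppose that $z_j=0$ when
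$\tau_{j-1}\ge\sigma$. Then $E|\delta\sum_{j\le J}D_jz_j|\to0$.
\end{lem}

\begin{proof}
Put $\tilde z_j=f_{\tau_{j-m}}1_{\{\tau_{j-m}<\sigma\}}$. The variables
$D_i\tilde z_i$ and $D_j\tilde z_j$ are orthogonal when $|i-j|\ge m$, so
\[
E\Bigl(\delta\sum_jD_j\tilde z_j\Bigr)^2\le C\delta^2Jm\le Cm\delta\to0.
\]
Moreover $(z_j-\tilde z_j)^2\rightsquigarrow0$, and at most $m$ of these terms
are nonzero and have $\tau_j>\sigma$. By \eqref{riemann} and bounded convergence,
$E\,\delta\sum_j(z_j-\tilde z_j)^2\to0$. Since $E\,\delta\sum_jD_j^2\le C$, the
Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem \ref{mainthm}}]
We show that $\int H^*\dd A$ is negligible and that $L$ satisfies the hypotheses
of Jacod's theorem with $v=w1_{[0,\sigma)}$.

\smallskip\noindent\textit{Step 1: the drift.} We claim that for
$\iota\in\{1,\mathfrak I,\mathfrak J\}$ and every measurable process $\varphi$
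with $E\int_0^\sigma\varphi_s^2\dd s<\infty$,
\begin{equation}\label{weak}
E\sup_t\Bigl|\int_0^{t\wedge\sigma_n}H(s)\iota_s\varphi_s\dd s\Bigr|\to0.
\end{equation}
First let $\varphi=1$ and fix $t$. Apply Lemma \ref{average} to the coordinates
of $H_j$ and to $z_j=\delta^{-1}\int_{B_j\cap[0,t\wedge\sigma_n]}\iota_s\dd s$.
By \eqref{local}, $z_j\rightsquigarrow f1_{[0,t)}$ with $f=G$, $F^1$ or $F^2$. So
the integral tends to $0$ in $L^1$. The convergence is uniform in $t\le K$,
because by \eqref{Hbounds} and the Schwarz inequality the expected modulus of
continuity of the integral at scale $\varepsilon$ is at most
$C\sqrt\varepsilon$. This proves \eqref{weak} for $\varphi=\zeta1_{[0,u]}$ with
any bounded random variable $\zeta$. Such processes span a dense subspace of
$L^2(P\otimes\mathrm ds)$, and the left side of \eqref{weak} is at most
$C(E\int_0^\sigma\varphi_s^2\dd s)^{1/2}$. The claim follows.

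Up to the bounded factor $-1/(k\sqrt b)$, each coordinate of $\mathrm dA$ has the
form $\iota\varphi\dd s$ on $[0,\sigma_n]$, with $\varphi$ bounded and
independent of $n$. Hence $\sup_t|\int_0^tH^*\dd A|\to^p0$.

\smallskip\noindent\textit{Step 2: orthogonality.} Let $N_t=E[V|\F_t]$ with
$V\in L^2(\F)$. By \eqref{Hbounds} and the Kunita-Watanabe inequality,
$E|\langle L,N\rangle_t|\le C\|V\|_2$. To prove that this tends to $0$ we may
therefore assume, by density, that $V$ is measurable for a $\sigma$-field
$\mathcal A$ as in \eqref{immersion}.

Again by the Kunita-Watanabe inequality, the bracket of $N$ with the martingale
part of any of $X,Y,\uX,\uY$ has a density $\varphi$ on $[0,\sigma]$ with
$\int_0^\sigma\varphi_s^2\dd s\le K\langle N\rangle_\infty$. So \eqref{weak}
disposes of $\int H^*\dd\langle M^c,N\rangle$.

Write $\mathcal E=\mathcal E_1+\mathcal E_2$, where $\mathcal E_2$ collects the
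jumps at the times $t_1,\dots,t_r$ that define $\mathcal A$. Then $\mathcal E_1$
is a martingale for $(\mathcal A\vee\F_t)$, and $N$ is $\mathcal A$-measurable by
\eqref{immersion}. Thus $N\mathcal E_1$ is a martingale and
$\langle\mathcal E_1,N\rangle=0$. Finally, $\int H^*\dd\mathcal E_2$ has second
moment at most $Crk^{-2}\sum_{j\le J}E|H_j|^2\le Cr/\ell\to0$, so its bracket
with $N$ tends to $0$ in $L^1$.

\smallskip\noindent\textit{Step 3: the bracket and the jumps.} The process
$\langle L\rangle$ is the compensator of $\mathcal V=\int H^*\dd\Lambda\,H$.
There are at most $2J\ell$ jump times. At each of them the jump of $\Lambda$ is
at most $C/k^2$, and that of $\mathcal E$ has $L^8$ norm at most $C/k$. By
\eqref{Hbounds},
\[
E\sum_s\bigl(|L_s-L_{s-}|^4+|\mathcal V_s-\mathcal V_{s-}|^2\bigr)
\le CJ\ell k^{-4}\to0.
\]
This is the jump condition of Jacod's theorem. It also shows that the finite
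variation martingale $\mathcal V-\langle L\rangle$ tends to $0$ in $L^2$. So it
remains to find the limit of $\mathcal V_t$.

Put $z_j=\delta^{-1}(\Lambda_{\tau_j\wedge t}-\Lambda_{\tau_{j-1}\wedge t})$ and
\[
\Pi_j=b^{-1/2}\sum_{j-m<i<j}h_{j-i}^*(\Delta_i\Lambda)h_{j-i},\qquad
D_j=H_jH_j^*-\Pi_j.
\]
Then
\[
\mathcal V_t=\delta\sum_{j\le J}\tr(D_jz_j)+\delta\sum_{j\le J}\tr(\Pi_jz_j).
\]
We have $E[D_j|\F_{\tau_{j-m}}]=0$ because $M$ and $MM^*-\Lambda$ are
martingales, and $E|D_j|^2\le C$ by \eqref{Hbounds}. Also
$z_j\rightsquigarrow\Sigma1_{[0,t)}$ by \eqref{Sigma}. Lemma \ref{average},
applied entrywise, shows that the first sum tends to $0$. For the second, write
\[
\Pi_j=k\sqrt b\cdot\frac\ell k\sum_{r=1}^{m-1}
h_r^*\,\frac{\Delta_{j-r}\Lambda}\delta\,h_r.
\]
If $\tau_{j_n}\to s$, then $\tau_{j_n-r}\to s$ uniformly in $r\le m$. So
\eqref{Sigma} gives $\Pi_j\rightsquigarrow\theta\int_0^2h(x)^*\Sigma h(x)\dd x$.
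At most one nonzero term has $\tau_j>\sigma$, and \eqref{riemann} yields
\begin{equation}\label{limit}
\langle L\rangle_t\to^p\int_0^{t\wedge\sigma}\frac\theta{G_s}
\int_0^2\tr\{h(x)^*\Sigma_sh(x)\Sigma_s\}\dd x\dd s.
\end{equation}

\smallskip\noindent\textit{Step 4: identification of the variance.} For
$2\times2$ matrices $\mathsf P,\mathsf Q$ put
$\mathsf q(\mathsf P,\mathsf Q)=\int_{\mathbb R}
\tr(\Theta^*\mathsf P\Theta\mathsf Q)\dd x$. Since
$\int\Phi\Phi'=\int\Phi'\Phi''=0$ and $\int\Phi\Phi''=-\overline\kappa$,
\[
\mathsf q(\mathsf P,\mathsf Q)=\kappa\mathsf P_{11}\mathsf Q_{11}
+\widetilde\kappa\mathsf P_{22}\mathsf Q_{22}
+\overline\kappa\{\mathsf P_{11}\mathsf Q_{22}+\mathsf P_{22}\mathsf Q_{11}
-(\mathsf P_{12}-\mathsf P_{21})(\mathsf Q_{12}-\mathsf Q_{21})\}.
\]
This form is symmetric and is unchanged when both arguments are transposed. The
trace in \eqref{limit} is even in $x$ because $h(-x)=h(x)^*$. Multiplying out the
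$2\times2$ blocks therefore gives
\[
\int_0^2\tr(h^*\Sigma h\Sigma)\dd x
=\psi^{-4}\{\mathsf q(\Sigma_X,\Sigma_Y)+\mathsf q(\Sigma_{XY},\Sigma_{XY})\}.
\]
By \eqref{Sigma},
\begin{align*}
\mathsf q(\Sigma_X,\Sigma_Y)={}&\kappa[X]'[Y]'G^2
+\theta^{-4}\widetilde\kappa\,\overline\Psi^{11}\overline\Psi^{22}
+\theta^{-2}\overline\kappa\,G\{[X]'\overline\Psi^{22}+[Y]'\overline\Psi^{11}\},\\
\mathsf q(\Sigma_{XY},\Sigma_{XY})={}&\kappa([X,Y]')^2G^2
+\theta^{-4}\widetilde\kappa(\overline\Psi^{12})^2\\
&+\theta^{-2}\overline\kappa\{2G[X,Y]'\overline\Psi^{12}
-([\uX,Y]'F^1-[X,\uY]'F^2)^2\}.
\end{align*}
Their sum, multiplied by $\theta/G$, is the right side of \eqref{avar}. So the
limit in \eqref{limit} is $\int_0^{t\wedge\sigma}w_s^2\dd s$.

Jacod's theorem now gives
$L\to^{d_s}\int_0^{\cdot\wedge\sigma}w_s\dd\widetilde W_s$. By Lemma \ref{reduce},
Step 1 and $\sigma_n\to\sigma$, on $\{\sigma>T\}$ the left side of \eqref{clt}
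equals $L+o_p(1)$ uniformly on $[0,T]$. Since $T$ is arbitrary and
$P(\sigma\le T)$ can be made arbitrarily small, \eqref{clt} follows.
\end{proof}

\end{document}
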